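\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\No}{\mathbf{No}}
\newcommand{\On}{\mathbf{On}}
\newcommand{\Ad}{\mathbf{Ad}}
\newcommand{\Ne}{\mathbf{Ne}}
\newcommand{\cat}{\mathbin{\frown}}
\newcommand{\Cat}{\mathop{\text{\Large$\frown$}}\limits}
\newcommand{\pplus}{\mathbin{+\!\!\!+}}
\newcommand{\sh}[1]{_{\nearrow #1}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\stem}{stem}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Rigidity of the surreal numbers with two exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
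The field of surreal numbers carries two exponentials: Conway's
$\omega$-map, which parameterizes orders of magnitude, and Gonshor's
function $\exp$, which extends the real exponential. Both are defined by
induction on simplicity. We prove that simplicity can in turn be defined from
them, by an explicit existential formula. The identity is therefore the only
field automorphism that commutes with both. We also determine all
automorphisms that commute with the $\omega$-map alone, which answers a
question of Kaplan, Krapp, and Serra.
\end{abstract}

\section{Introduction}

\subsection{What arithmetic remembers of simplicity}

Conway built the class $\No$ of surreal numbers in stages, each new number
filling a cut between older ones~\cite{Con}. The history of this process is
recorded by the \emph{simplicity relation}. If numbers are presented as
transfinite sequences of signs~\cite{Gon}, then $a \sqsubseteq b$ means that
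$a$ is a prefix of $b$. Addition and multiplication are defined by induction
along $\sqsubseteq$. The resulting field is real closed and has many
automorphisms, so it no longer determines the relation that served to
define it.

Two further functions are obtained by the same kind of induction. The first
is Conway's \emph{$\omega$-map} $\Omega : a \mapsto \omega^a$, an isomorphism
from the additive group of $\No$ onto a multiplicative group of
representatives of the archimedean classes. Each number has a unique
\emph{normal form}
\[ a = \sum_{i<\alpha} r_i\, \omega^{a_i}, \]
with non-zero real coefficients and strictly decreasing surreal exponents.
The exponents have normal forms of their own, and repeated expansion need not
terminate. This happens for the ordinal
$\varepsilon_0 = \omega^{\varepsilon_0}$ and for the solutions of
$a = 1 + \omega^{-a}$. Such \emph{nested} numbers were considered by
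Conway~\cite[pages~34--36]{Con} and studied by Lemire~\cite{Lem}. Their
analogues for transseries and hyperseries were investigated by Berarducci and
Mantova~\cite{BM} and by Bagayoko and van der Hoeven~\cite{BH1,BH2}.

The second function is Gonshor's exponential~\cite[Chapter~10]{Gon}. Van den
Dries and Ehrlich proved that $(\No,+,\cdot,\exp)$ is an elementary extension
of the real exponential field~\cite{DE}. By Wilkie's theorem~\cite{Wil}, it
is o-minimal, so it cannot define $\sqsubseteq$. The two exponentials are
linked by an increasing bijection $h : \No \to \No^{>}$ with
\begin{equation}\label{eq-h}
  \log \omega^{\omega^b} = \omega^{h(b)} .
\end{equation}
Gonshor computed $h$ and its inverse on several families of numbers, and
Bournez and Guilmant bounded their effect on lengths of sign
sequences~\cite{BG}. Berarducci, Kuhlmann, Mantova, and Matusinski
took~\eqref{eq-h} as the basis for a general study of \emph{omega-fields} and
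their logarithms~\cite{BKMM}.

Which symmetries survive once these functions are added to the field? Kaplan,
Krapp, and Serra decomposed the automorphism group of $(\No,+,\cdot)$ and
left open the description of the automorphisms of its richer
expansions~\cite[Section~5]{KKS}. They showed that a field automorphism is
trivial if it commutes with $\Omega$ and fixes each archimedean class. The
same holds if it commutes with $\exp$ and with infinite sums, and fixes each
leading term. They asked whether the assumption on infinite sums can be
dropped, and what the non-trivial automorphisms of $(\No,+,\cdot,\Omega)$
are.

We answer both questions, and we settle the automorphism problem for the
field with both exponentials. The outcome in this last case is that
$\exp$ and $\Omega$ together remember the entire construction of $\No$,
although neither does so alone.

\subsection{Outline of the results}

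The necessary background is collected in Section~\ref{sec-numbers}.
Section~\ref{sec-simplicity} is about one particular function. For
$t \in \No$, set
\begin{equation}\label{eq-D}
  D(t) := h(-X) - h(-2X), \quad \text{where } X := \omega^{1-\omega^z}
  \text{ and } z := -\tfrac12\, \omega^{-t} .
\end{equation}
By~\eqref{eq-h}, this function is existentially definable from $\exp$,
$\Omega$, and the ring operations. We will show that $D(t)=D(t')$ holds
exactly when $t$ and $t'$ become equal after removal of their final runs of
plus signs. For instance, the solutions of $D(t)=D(0)$ are precisely the
ordinals. This leads to our main result.

\begin{theorem}\label{th-simplicity}
  For $a,b \in \No$, we have $a \sqsubseteq b$ if and only if there is a
  $t \in \No$ with
  \[ \bigl(a \leqslant b \leqslant t \text{ and } D(t)=D(a)\bigr)
     \quad\text{or}\quad
     \bigl(t \leqslant b \leqslant a \text{ and } D(-t)=D(-a)\bigr). \]
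  In particular, simplicity is existentially definable without parameters in
  $(\No,+,\cdot,\exp,\Omega)$.
\end{theorem}

Let $\No(\lambda)$ denote the set of numbers of length $<\lambda$. The same
formula works in $\No(\lambda)$ for every ordinal $\lambda$ with
$\omega^\lambda=\lambda$, whence the following rigidity theorem. It makes no
assumption about infinite sums or archimedean classes.

\begin{theorem}\label{th-rigid}
  The identity is the only automorphism of $(\No,+,\cdot,\exp,\Omega)$. The
  same is true for $(\No(\lambda),+,\cdot,\exp,\Omega)$ whenever
  $\omega^\lambda=\lambda$.
\end{theorem}

We also deduce that the existential theory of $(\No,+,\cdot,\exp,\Omega)$ is
undecidable, and that this structure defines every relation on $\No$ that can
be defined in set theory.

The remaining sections concern the $\omega$-map alone. A nested number
\[ a = \varphi_0 + \epsilon_0\,
   \omega^{\varphi_1 + \epsilon_1 \omega^{\varphi_2 + \cdots}}
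   \qquad (\epsilon_i = \pm 1) \]
is determined by its \emph{code}
$\Sigma(a) = (\varphi_i,\epsilon_i)_{i \in \mathbb N}$ together with one
surreal parameter, its \emph{rank} $\xi(a)$. This parameterization is
essentially known, and we derive it in the form that we need in
Section~\ref{sec-nested}. In Section~\ref{sec-auto}, we show that an
automorphism amounts to a free choice of new ranks. Such a choice is recorded
by a \emph{coherent family} $(f_\Sigma)$ of increasing bijections of $\No$
(Definition~\ref{def-coherent}). Coherence only requires that $f_\Sigma$ be
unchanged, up to the evident sign, when the first entry of $\Sigma$ is
deleted.

\begin{theorem}\label{th-omega}
  Let $\sigma$ be an automorphism of $(\No,+,\cdot,\Omega)$. Then
  \begin{equation}\label{eq-strong}
    \sigma\Bigl(\sum_{i<\alpha} r_i\, \omega^{a_i}\Bigr)
    = \sum_{i<\alpha} r_i\, \omega^{\sigma(a_i)}
  \end{equation}
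  for every normal form, and there is a unique coherent family $(f_\Sigma)$
  with
  \begin{equation}\label{eq-rank}
    \xi(\sigma(a)) = f_{\Sigma(a)}(\xi(a))
  \end{equation}
  for all nested numbers $a$. Every coherent family arises in this way from
  exactly one automorphism.
\end{theorem}

In particular, there is an automorphism of $(\No,+,\cdot,\Omega)$ that moves
$\varepsilon_0$. So neither exponential can be omitted from
Theorem~\ref{th-simplicity}.

\section{Surreal numbers}\label{sec-numbers}

As in~\cite{KKS}, we work in NBG set theory with global choice, and
automorphisms of $\No$ are classes. Definability always means first order
definability without parameters. The ordering of $\No$ is existentially
definable in the field, since the non-negative numbers are the squares.

\subsection{Sign sequences and cuts}

A number $a$ is a sequence $(a[i])_{i<\ell(a)}$ in $\{-1,1\}$, whose
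\emph{length} $\ell(a)$ is an ordinal. Numbers are ordered lexicographically,
a missing sign being counted as $0$. We write $a|i$ for the prefix of length
$i$, and $p(a)$ for the order type of the set of positions of plus signs
in $a$. Concatenation is denoted by $\cat$. Negation reverses all signs. An
ordinal $\gamma$ is identified with the sequence of $\gamma$ plus signs, so
$-\gamma$ is a block of $\gamma$ minus signs. We write $\dotplus$ for
Cantor's sum of ordinals.

The numbers with a given prefix form a convex class. Every non-empty convex
class has a \emph{simplest} element, which is a prefix of all the others. By
a \emph{cut}, we mean a class
\[ (L|R) := \{a \in \No : L<a<R\}, \]
where $L$ and $R$ are sets. It is non-empty if and only if $L<R$, and its
simplest element is then denoted by $\{L|R\}$. It follows that the
intersection of a decreasing sequence of non-empty cuts is a non-empty cut.

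A class $\mathbf S \subseteq \No$ is called a \emph{surreal substructure} if
there is an isomorphism
$\Xi : (\No,\leqslant,\sqsubseteq) \to (\mathbf S,\leqslant,\sqsubseteq)$,
which is then unique. This holds as soon as $(L|R) \cap \mathbf S$ has a
$\sqsubseteq$-minimum for all subsets $L<R$ of $\mathbf S$
\cite[Proposition~4.7]{BH1}.

\subsection{Normal forms}

Normal forms are added, multiplied, and compared as Hahn series, with
$\omega^a \omega^b = \omega^{a+b}$ \cite[Chapter~5]{Gon}. On ordinals,
$\Omega$ coincides with ordinal exponentiation in base $\omega$. We write
$\Ex a$ for the set of exponents in the normal form of $a$. We write
$\varphi \pplus \delta$ for $\varphi+\delta$ when
$\Ex \delta < \Ex \varphi$. The notation $a \prec b$ means that $n|a|<|b|$
for all $n \in \mathbb N$.

We need the following cases of Gonshor's rules for sign sequences
\cite[Theorems~5.11 and~5.12]{Gon}:
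\begin{align}
  \omega^a &= 1 \cat \Cat_{i<\ell(a)} a[i]\, \omega^{p(a|i)+1},
    \tag{S1}\label{S1}\\
  2\,\omega^a &= \omega^a \cat \omega^{p(a)}, \qquad
  \tfrac12\, \omega^a = \omega^a \cat (-\omega^{p(a)}),
    \tag{S2}\label{S2}\\
  1-\omega^b &= 1 \cat (-\omega^b) \qquad\qquad \text{if } b<0,
    \tag{S3}\label{S3}\\
  \omega^a-\omega^b &= \omega^a \cat (-\omega^{p(b)}) \qquad
    \text{if } b \cat 1 \sqsubseteq a.
    \tag{S4}\label{S4}
\end{align}
In the next lemma, (a) follows from~\eqref{S1} and (b) expresses that
$\omega^x$ is the simplest positive element of its archimedean class. For (c)
and (d), see \cite[Proposition~4.20]{BH1} and \cite[Corollary~19.3]{Ber}.

\begin{lemma}\label{lem-basic}
  Let $a,b,\varphi,\delta,\delta'$ be numbers.
  \begin{enumerate}[\upshape(a)]
    \item We have $a \sqsubseteq b$ if and only if
      $\omega^a \sqsubseteq \omega^b$.
    \item If $x$ is the largest exponent of $\delta$, then
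      $\sign(\delta)\,\omega^x \sqsubseteq \delta$.
    \item We have $\varphi \pplus \delta \sqsubseteq \varphi \pplus \delta'$
      if and only if $\delta \sqsubseteq \delta'$.
    \item If $x \in \Ex a$, then $\ell(x) \leqslant \ell(a)$.
  \end{enumerate}
\end{lemma}

\begin{corollary}\label{cor-length}
  If $x \in \Ex a$ and $\ell(x)=\ell(a)$, then
  $a = \varphi \pplus \epsilon\,\omega^x$ for some $\varphi \in \No$ and
  $\epsilon = \pm1$.
\end{corollary}

\begin{proof}
  Write $a = \varphi \pplus r\omega^x \pplus \delta$. The number
  $\varphi \pplus \sign(r)\,\omega^x$ is a prefix of $a$ by (b) and (c), and
  its length is at least $\ell(x)$ by (d).
\end{proof}

\begin{lemma}\label{lem-coeff}
  Consider an expansion of $(\No,+,\cdot,\Omega)$ in which the binary
  relation $e<\Ex a$ is definable. Then $\mathbb R$ is definable, and so is
  the function that sends $(a,e)$ to the coefficient of $\omega^e$ in $a$.
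\end{lemma}

\begin{proof}
  A number $a$ is real if and only if $-e<\Ex a$ and $|a|<\omega^e$ for all
  $e>0$. Hence $\prec$ is definable. The coefficient of $\omega^e$ in $a$ is
  the unique real $r$ such that $a-\varphi-r\omega^e \prec \omega^e$ for some
  $\varphi$ with $e<\Ex \varphi$.
\end{proof}

\subsection{The exponential}

We use three facts from \cite[Chapter~10]{Gon}; see also~\cite{BM}. First,
$\exp$ is an increasing isomorphism $(\No,+) \to (\No^{>},\cdot)$ that
extends the real exponential. Secondly, $\exp a$ lies in the range of
$\Omega$ if and only if $0<\Ex a$. Finally, the identity~\eqref{eq-h} holds
for the increasing bijection $h$ given by
\begin{equation}\label{eq-h-cut}
  h(b) = \bigl\{\, 0,\ h(b') \bigm| h(b''),\ \tfrac1n\,\omega^b \,\bigr\}.
\end{equation}
Here $b'$ and $b''$ range over the prefixes of $b$ with $b'<b<b''$, and $n$
over the positive integers.

\section{Simplicity from two exponentials}\label{sec-simplicity}

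This section contains the proofs of Theorems~\ref{th-simplicity}
and~\ref{th-rigid}. Let us first explain the mechanism.

Wherever the options $\frac1n\omega^b$ in~\eqref{eq-h-cut} have no effect,
the function $h$ merely replaces one prefix by another. We exhibit such a
region in Section~\ref{sub-prefix}. It consists of negative numbers, whereas
$h$ takes positive values, so the tails of $X$ and $h(-X)$ have opposite
signs. In Section~\ref{sub-sparse}, we find many $X$ for which both numbers
are values of the $\omega$-map, say $X=\omega^c$ and $h(-X)=\omega^A$.
Doubling $X$ appends a block of length $\omega^{p(c)}$. When $p(c)<p(A)$, the
rule~\eqref{S4} reads the opposite block as a second term $-\omega^B$, where
$B$ is a prefix of $A$. A subtraction thus extracts a prefix, which we
identify in Section~\ref{sub-stems}.

\subsection{A change of prefix}\label{sub-prefix}

\begin{lemma}\label{lem-prefix}
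  If $\omega \sqsubseteq u$ and $u \leqslant \omega^\omega$, then
  $h((-\omega) \cat u) = \omega^{-\omega} \cat u$.
\end{lemma}

\begin{proof}
  We first recall why $h(-\beta)=\omega^{-\beta-1}$ for ordinals
  $\beta \leqslant \omega$. By induction and~\eqref{eq-h-cut}, the number
  $h(-\beta)$ is the simplest positive number $\prec \omega^{-\beta}$. This
  is $\omega^{-\beta-1}$, by Lemma~\ref{lem-basic}(a,b).

  Set $b := (-\omega) \cat 1$ and
  $\mathfrak m := \omega^{-\omega} = 1 \cat (-\omega^2)$. Since
  $1 \cat u = u$, it suffices to prove that
  \[ h(b \cat w) = \mathfrak m \cat w
     \qquad (0 \leqslant w \leqslant \omega^\omega). \]
  This range of numbers $w$ is closed under taking prefixes, so we may use
  induction on $\ell(w)$. The options in~\eqref{eq-h-cut} at $b \cat w$ are
  then the following:
  \begin{enumerate}[(i)]
    \item the numbers $0$ and $\omega^{-\omega-1}$, on the left;
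    \item the numbers $\omega^{-n} = 1 \cat (-\omega n)$ with
      $n \geqslant 1$, on the right;
    \item the numbers $\mathfrak m \cat w'$ for proper prefixes $w'$ of $w$,
      on the left if $w'<w$ and on the right otherwise;
    \item the numbers $\frac1n \omega^{b \cat w}$, on the right.
  \end{enumerate}
  Clearly $\mathfrak m \cat w$ lies on the correct side of the options
  (i)--(iii). For (iv), we must check that
  $\mathfrak m \cat w \prec \omega^{b \cat w}$. This is immediate for $w=0$.
  In the other cases, \eqref{S1} gives
  \begin{align*}
    \mathfrak m \cat w &\leqslant \mathfrak m \cat \omega = \omega^{b}
      \prec \omega^{b \cat w} && \text{if } 0<w\leqslant\omega,\\
    \mathfrak m \cat w &\leqslant \mathfrak m \cat \omega^\omega
      = \omega^{b \cat \omega} \prec \omega^{b \cat w}
      && \text{if } \omega<w\leqslant\omega^\omega .
  \end{align*}
  Hence $h(b \cat w) \sqsubseteq \mathfrak m \cat w$. A proper prefix of
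  $\mathfrak m \cat w$ is either $0$, or $1 \cat (-\gamma)$ with
  $\gamma<\omega^2$, or $\mathfrak m \cat w'$ for a proper prefix $w'$
  of $w$. These possibilities are excluded by (i), (ii), and (iii),
  respectively.
\end{proof}

\subsection{Sparse sign sequences}\label{sub-sparse}

We call a sequence $(\lambda_i)_{i<\nu}$ of ordinals \emph{sparse} if
$\lambda_i>\sup_{j<i}\lambda_j$ for all $i<\nu$, with
$\sup\varnothing=0$. The point of the next lemma is that it puts no condition
on the signs.

\begin{lemma}\label{lem-sparse}
  Let $(\lambda_i)_{i<\nu}$ be sparse and let $(s_i)_{i<\nu}$ be a sequence
  of signs. Then
  \[ \omega^{-\omega} \cat \Cat_{i<\nu} s_i\,\omega^{\lambda_i} = \omega^A,
     \qquad A = (-\omega) \cat \Cat_{i<\nu} s_i\,\gamma_i, \]
  where each $\gamma_i$ is a non-zero ordinal that only depends on
  $(s_j,\lambda_j)_{j \leqslant i}$. Moreover,
  $p(A) = \sup\{\lambda_i : s_i=1\}$.
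\end{lemma}

\begin{proof}
  Set $\mu_i := \sup\{\lambda_j : j<i,\ s_j=1\}$ for $i \leqslant \nu$, so
  that $\mu_i<\lambda_i$ for $i<\nu$. If $s_i=1$, define $\gamma_i$ by
  $\mu_i \dotplus \gamma_i = \lambda_i$. If $s_i=-1$, set
  $\gamma_i := \omega^\delta$, where
  $\mu_i \dotplus 1 \dotplus \delta = \lambda_i$. By induction, the plus
  signs of $A$ before the block $s_i\gamma_i$ have order type $\mu_i$, and
  $p(A)=\mu_\nu$.

  Now apply~\eqref{S1} to $A$. If $s_i=1$, then the block $s_i\gamma_i$
  contributes the concatenation of the ordinals $\omega^{\beta+1}$ with
  $\mu_i \leqslant \beta<\lambda_i$, which is $\omega^{\lambda_i}$. If
  $s_i=-1$, then it contributes $\omega^\delta$ copies of
  $-\omega^{\mu_i+1}$, which gives $-\omega^{\lambda_i}$.
\end{proof}

\begin{definition}
  A number is a \emph{stem} if its minus signs are cofinal in its sign
  sequence; in particular, $0$ is a stem. Every number $a$ is the
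  concatenation of a unique stem, denoted by $\stem a$, and a unique ordinal.
\end{definition}

For $z<0$, we set $X_z := \omega^{1-\omega^z}$ and $q(z) := p(1-\omega^z)$.

\begin{lemma}\label{lem-A}
  For each $z<0$, there is a number $A(z)$ with
  \begin{equation}\label{eq-A}
    h(-X_z) = \omega^{A(z)}, \qquad
    h(-2X_z) = \omega^{A(z)} \cat (-\omega^{q(z)}).
  \end{equation}
  The function $A$ is injective and has the following properties.
  \begin{enumerate}[\upshape(a)]
    \item If $z \sqsubseteq z'$, then $A(z) \sqsubseteq A(z')$.
    \item We have $A(z \cat 1) = A(z) \cat \gamma$ for some ordinal $\gamma$,
      and $p(A(z \cat 1))>q(z)$.
    \item If $z$ is a stem, then so is $A(z)$, and $p(A(z)) \leqslant q(z)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $i \leqslant \ell(z)$, set
  \[ p_i := p(z|i), \qquad q_i := p\bigl(1 \cat (-\omega^{z|i})\bigr),
     \qquad \kappa_i := q_i \dotplus 1 \dotplus p_i . \]
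  These three sequences are non-decreasing, with $\kappa_0=2$ and
  $q_{\ell(z)}=q(z)$. By~\eqref{S3} and~\eqref{S1}, we have
  \begin{equation}\label{eq-c}
    1-\omega^z = 1 \cat (-1) \cat
    \Cat_{i<\ell(z)} \bigl(-z[i]\,\omega^{p_i+1}\bigr).
  \end{equation}
  Let us apply~\eqref{S1} once more. The first two signs of~\eqref{eq-c}
  yield the prefix $\omega \cat (-\omega^2)$ of $X_z$. If $z[i]=1$, then the
  block of index $i$ contributes $\omega^{p_i+1}$ copies of
  $-\omega^{q_i+1}$. If $z[i]=-1$, then it contributes the ordinals
  $\omega^{\beta+1}$ with $q_i \leqslant \beta<q_{i+1}$. Therefore
  \[ -X_z = (-\omega) \cat u, \qquad
     u := \omega^2 \cat \Cat_{i<\ell(z)} z[i]\,\omega^{\lambda_i}, \]
  where
  \[ \lambda_i := \begin{cases}
       \kappa_i+1 & \text{if } z[i]=1,\\
       q_{i+1} = q_i \dotplus \omega^{p_i+1} & \text{if } z[i]=-1.
     \end{cases} \]
  Since $1 \dotplus p_i<\omega^{p_i+1}$, we have
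  $\kappa_i<\lambda_i \leqslant \kappa_{i+1}$ in both cases. So the sequence
  $2,\lambda_0,\lambda_1,\ldots$ is sparse. Lemma~\ref{lem-sparse} provides
  $A(z)$ with $\omega^{-\omega} \cat u = \omega^{A(z)}$.

  By~\eqref{S2}, we also have
  $-2X_z = (-\omega) \cat u \cat (-\omega^{q(z)})$. As $z[0]=-1$, the number
  $\omega^2 \cat (-1)$ is a prefix of $u$. Hence Lemma~\ref{lem-prefix}
  applies to both $u$ and $u \cat (-\omega^{q(z)})$, which
  proves~\eqref{eq-A}. The injectivity of $A$ follows from that of $h$
  and~$\Omega$.

  Each $\lambda_i$ only depends on $z|(i+1)$. The description of $A$ in
  Lemma~\ref{lem-sparse} thus gives (a) and the first part of (b). It also
  gives $p(A(z \cat 1)) = \kappa_{\ell(z)}+1>q(z)$.

  Assume finally that $z$ is a stem. Then every positive block of $u$,
  including the first one, precedes a negative block. So $A(z)$ is a stem.
  The exponent $\lambda_i=q_{i+1}$ of a negative block is at most $q(z)$.
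  Hence the same holds for the exponents of the positive blocks, whose
  supremum is $p(A(z))$.
\end{proof}

\subsection{Extracting stems}\label{sub-stems}

\begin{proposition}\label{prop-stem}
  For $t,t' \in \No$, we have $D(t)=D(t')$ if and only if
  $\stem t = \stem t'$.
\end{proposition}

\begin{proof}
  Let $z := -\frac12\omega^{-t}$. By~\eqref{S1} and~\eqref{S2}, the sign
  sequence of $z$ consists of one minus sign, then a non-empty block of signs
  $t[i]$ for each $i<\ell(t)$, and finally a non-empty block of plus signs.
  Consequently,
  \[ y := \stem z = -\omega^{-\stem t} < 0
     \qquad\text{and}\qquad y \cat 1 \sqsubseteq z . \]
  By~\eqref{eq-c}, appending plus signs to $y$ only appends minus signs to
  $1-\omega^y$. So $q(z)=q(y)$.

  By Lemma~\ref{lem-A}(c), there is an ordinal $\delta$ with
  $p(A(y)) \dotplus \delta = q(y)$. Set $B := A(y) \cat \delta$. Then
  $p(B)=q(z)$, and Lemma~\ref{lem-A}(a,b) yields
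  \[ B \cat 1 \sqsubseteq A(y \cat 1) \sqsubseteq A(z). \]
  From~\eqref{eq-A} and~\eqref{S4}, we deduce that
  $h(-2X_z) = \omega^{A(z)}-\omega^B$, whence
  \[ D(t) = \omega^B . \]
  By construction, $B$ only depends on $y$, hence only on $\stem t$.
  Conversely, $\stem B = A(y)$ by Lemma~\ref{lem-A}(c). Since $A$ is
  injective, $B$ determines $y$, and thereby $\stem t$.
\end{proof}

\begin{example}
  For $t=0$, we have $z = (-1) \cat 1$ and $q(z)=\omega$. The above
  computation reads
  \begin{align*}
    -X_z &= (-\omega) \cat \omega^2 \cat (-\omega^\omega)
      \cat \omega^{\omega+2},\\
    A(z) &= (-\omega) \cat 2 \cat (-\omega^\omega) \cat (\omega+2),\\
    B &= (-\omega) \cat 2 \cat (-\omega^\omega) \cat \omega .
  \end{align*}
  If we replace $t$ by any other ordinal, then the last block of $A(z)$ gets
  longer, but $B$ does not change.
\end{example}

\subsection{Definability and rigidity}

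\begin{proof}[Proof of Theorem~\ref{th-simplicity}]
  Negation preserves $\sqsubseteq$ and reverses the ordering. It therefore
  suffices to show, for $a \leqslant b$, that $a \sqsubseteq b$ if and only
  if $D(t)=D(a)$ for some $t \geqslant b$.

  If $a \sqsubseteq b$, then $t := a \cat \ell(b)$ satisfies $t \geqslant b$
  and $\stem t = \stem a$. So $D(t)=D(a)$ by Proposition~\ref{prop-stem}.
  Conversely, assume that $a \leqslant b \leqslant t$ and $D(t)=D(a)$. Then
  $a$ and $t$ are obtained by appending ordinals to the same stem, so
  $a \sqsubseteq t$. The numbers with prefix $a$ form a convex class, whence
  $a \sqsubseteq b$.

  Finally, $y=h(b)$ is equivalent to $\exp(\omega^y)=\omega^{\omega^b}$.
  Quantifying over the intermediate values in~\eqref{eq-D}, we obtain an
  existential definition of the graph of $D$, and hence of $\sqsubseteq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-rigid}]
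  An automorphism $\sigma$ preserves $\leqslant$, and it preserves
  $\sqsubseteq$ by Theorem~\ref{th-simplicity}. Assume that $\sigma$ fixes
  all proper prefixes of $a$. Then $a$ and $\sigma(a)$ have the same proper
  prefixes and lie on the same side of each of them, so $\sigma(a)=a$. By
  induction, $\sigma$ is the identity.

  If $\omega^\lambda=\lambda$, then $\No(\lambda)$ is a real closed subfield
  that is closed under $\Omega$, $\exp$, and $\log$~\cite{DE}. It is closed
  under $h$ by~\eqref{eq-h} and Lemma~\ref{lem-basic}(d). Together with $a$
  and $b$, it contains the witness $a \cat \ell(b)$ used above. So the same
  formula defines $\sqsubseteq$ in $\No(\lambda)$, and the same induction
  applies.
\end{proof}

Chen, Hamkins, and Yang have announced that the surreal field with its
birthday ordering is bi-interpretable with the universe of sets. Part (b) of
the next corollary is the counterpart of that result for the two
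exponentials. We give a direct proof.

\begin{corollary}
  Let $\mathcal N := (\No,+,\cdot,\exp,\Omega)$.
  \begin{enumerate}[\upshape(a)]
    \item The existential theory of $\mathcal N$ is undecidable.
    \item Every relation on $\No$ that is definable in the universe of sets
      $(V,\in)$ is definable in $\mathcal N$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  The natural numbers are the proper prefixes of $\omega=\Omega(1)$, so they
  form an existentially definable set. Hence (a) follows from the
  unsolvability of Hilbert's tenth problem~\cite{Mat}.

  For (b), recall that $\On$ is defined by $D(t)=D(0)$. We have $e<\Ex a$ if
  and only if $\exp(\omega^{-e}a)$ lies in the range of $\Omega$, so the
  relation $e \in \Ex a$ is definable by Lemma~\ref{lem-coeff}. Given a
  sequence $(a_i)_{i<\alpha}$ of numbers, take $M>0$ with $M>2|a_i|$ for
  all~$i$, and set $c := \sum_{i<\alpha} \omega^{a_i-iM}$. This is a normal
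  form, and $a_i$ is the unique $x$ with $2|x|<M$ and $x-iM \in \Ex c$.
  Through the triples $(\alpha,M,c)$, we may thus quantify in $\mathcal N$
  over all ordinal-indexed sequences of numbers. Applying this to the
  $\sqsubseteq$-increasing enumeration of the prefixes of $a$, we see that
  $\ell(a)$ and $a[i]$ are definable functions.

  The rest is the usual coding of sets. Pairs of sequences of ordinals encode
  all binary relations on ordinals. By the axiom of choice, each set $x$ is
  represented by a well-founded extensional relation on an ordinal,
  isomorphic to membership on the transitive closure of $\{x\}$. Being such a
  relation, as well as equality and membership between represented sets, can
  be expressed by quantifying over sequences. This interprets $(V,\in)$ in
  $\mathcal N$. An ordinal $\alpha$ is represented by $(\alpha+1,<)$. Since
  $\ell(a)$ and $a[i]$ are definable, so is the map that sends a number to
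  its sign sequence in the interpreted universe. Any set-theoretic definition
  can be pulled back along this map.
\end{proof}

Without $\Omega$, a much softer argument gives rigidity under a hypothesis on
archimedean classes. It applies in particular to automorphisms that fix all
leading terms, and so answers \cite[Question~5.4]{KKS}.

\begin{proposition}
  An automorphism $\sigma$ of $(\No,+,\cdot,\exp)$ that fixes each
  archimedean class is the identity.
\end{proposition}

\begin{proof}
  For every $a$, the numbers $\exp \sigma(a)$ and $\exp a$ lie in the same
  archimedean class, so $\sigma(a)-a$ is finite. Now
  \[ (\sigma(a)-a)\,\sigma(b) = (\sigma(ab)-ab) - a\,(\sigma(b)-b). \]
  For fixed $a$, the right-hand side is bounded in absolute value by
  $\omega\,(1+|a|)$, whereas $\sigma(b)$ is arbitrary. Hence $\sigma(a)=a$.
\end{proof}

\section{Nested numbers}\label{sec-nested}

We now drop the exponential and prepare the proof of Theorem~\ref{th-omega}.
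The parameterization of nested numbers in this section goes back to Conway
and Lemire~\cite{Con,Lem}. Our treatment transposes to the $\omega$-map the
method of Bagayoko and van der Hoeven from \cite[Section~8]{BH1} and
\cite[Sections~6 and~7]{BH2}. The admissible classes, the passage to a tail
of the code, and the signed rank are all due to them. The proofs are short in
the present setting, so we give them in full.

\subsection{Branches and codes}

A \emph{branch} of a number $a$ is an infinite sequence
$(a_i)_{i \in \mathbb N}$ with $a_0=a$ and $a_{i+1} \in \Ex a_i$ for all $i$.
We then have unique decompositions
\[ a_i = \varphi_i \pplus r_i\,\omega^{a_{i+1}} \pplus \delta_i
   \qquad (r_i \in \mathbb R \setminus \{0\}), \]
and we call $(\varphi_i,\sign r_i)_{i \in \mathbb N}$ the \emph{code} of the
branch. We say that $a$ is \emph{nested} if it has a branch with $r_i=\pm1$
and $\delta_i=0$ for all $i$. This branch is unique. We denote it by $(a_i)$
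and its code by $\Sigma(a)$.

\begin{lemma}\label{lem-branch}
  In any branch, we have $r_i=\pm1$ and $\delta_i=0$ for all sufficiently
  large $i$.
\end{lemma}

\begin{proof}
  The ordinals $\ell(a_i)$ are non-increasing, hence eventually constant. We
  conclude by Corollary~\ref{cor-length}.
\end{proof}

More generally, a \emph{code} is any sequence
$\Sigma=(\varphi_i,\epsilon_i)_{i \in \mathbb N}$ in $\No \times \{-1,1\}$.
We set $\Sigma\sh{k} := (\varphi_{k+i},\epsilon_{k+i})_{i \in \mathbb N}$ and
$s_k := \epsilon_0 \cdots \epsilon_{k-1}$. Let $\Ad(\Sigma)$ be the class of
numbers that have a branch with code $\Sigma$, and let $\Ne(\Sigma)$ be the
class of nested numbers $a$ with $\Sigma(a)=\Sigma$. The code is
\emph{admissible} if $\Ad(\Sigma) \neq \varnothing$.

For $\mathbf Y \subseteq \No$, let $\Phi_i(\mathbf Y)$ be the class of all
numbers $\varphi_i \pplus r\,\omega^y \pplus \delta$ with $y \in \mathbf Y$,
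$y<\Ex\varphi_i$, and $\sign r=\epsilon_i$. Such a number determines $y$, so
$\Phi_i$ commutes with intersections. It also maps cuts to cuts, since
\begin{equation}\label{eq-Phi}
  \Phi_i\bigl((L|R)\bigr) = \varphi_i + \epsilon_i\,
  \bigl(\,0,\ n\,\omega^{x'} \bigm| \tfrac1n\,\omega^{x''}\,\bigr),
\end{equation}
where $x'$ ranges over $L$, $x''$ over $R \cup \Ex\varphi_i$, and $n$ over
the positive integers. Hence $\Ad(\Sigma)$ is the intersection of the
decreasing sequence of cuts
\[ \Ad_n(\Sigma) := \Phi_0 \cdots \Phi_{n-1}(\No). \]
In particular, $\Ad(\Sigma)$ is a cut, and $\Sigma$ is admissible if and only
if each $\Ad_n(\Sigma)$ is non-empty.

\subsection{Free codes}

\begin{definition}
  A code $\Sigma$ is \emph{free} if it is admissible and
  $\Ad(\Sigma\sh{i+1})<\Ex\varphi_i$ for all $i \in \mathbb N$.
\end{definition}

If $\Sigma$ is admissible or free, then so is each $\Sigma\sh{k}$.

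\begin{lemma}\label{lem-free}
  If $\Sigma$ is admissible, then $\Sigma\sh{k}$ is free for all sufficiently
  large~$k$.
\end{lemma}

\begin{proof}
  Let $I$ be the set of indices $i$ for which
  $\Ad(\Sigma\sh{i+1})<\Ex\varphi_i$ fails. By admissibility, the convex
  class $\Ad(\Sigma\sh{i+1})$ has an element below $\Ex\varphi_i$. For
  $i \in I$, it therefore contains some $b_i \in \Ex\varphi_i$.

  Let $i<j$ be in $I$. The branch of $b_i$ with code $\Sigma\sh{i+1}$ passes
  through a number $\varphi_j \pplus r\,\omega^y \pplus \delta$, of which
  $b_j$ is an exponent other than the smallest. Hence $\ell(b_j)<\ell(b_i)$,
  by Lemma~\ref{lem-basic}(d) and Corollary~\ref{cor-length}. So $I$ is
  finite.
\end{proof}

\begin{proposition}\label{prop-Xi}
  If $\Sigma$ is free, then $\Ne(\Sigma)$ is a surreal substructure. Its
  parameterization $\Xi_\Sigma$ satisfies
  \begin{equation}\label{eq-Xi}
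    \Xi_\Sigma(z) = \varphi_0 \pplus \epsilon_0\,
    \omega^{\Xi_{\Sigma\sh{1}}(\epsilon_0 z)} \qquad (z \in \No).
  \end{equation}
\end{proposition}

\begin{proof}
  Note that $b<b'$ is equivalent to $s_i b_i<s_i b'_i$, for
  $b,b' \in \Ne(\Sigma)$ and any $i$. Given subsets $L<R$ of $\Ne(\Sigma)$,
  set
  \[ \mathbf Y_i := \{y \in \Ad(\Sigma\sh{i}) :
     s_i b_i<s_i y<s_i b'_i \text{ for all } b \in L,\ b' \in R\}. \]
  All the numbers $b_i$ and $b_i'$ belong to the non-empty cut
  $\Ad(\Sigma\sh{i})$, so $\mathbf Y_i$ is a non-empty cut. We have
  $\Phi_i(\mathbf Y_{i+1}) \subseteq \mathbf Y_i$. Since $\Sigma$ is free,
  $\Phi_i$ maps non-empty subclasses of $\mathbf Y_{i+1}$ to non-empty
  classes. It follows that
  \[ \mathbf C_i := \bigcap_{n \geqslant i}
     \Phi_i \cdots \Phi_{n-1}(\mathbf Y_n) \]
  is a non-empty cut, with $\mathbf C_i = \Phi_i(\mathbf C_{i+1})$.

  Let $c_i$ be the simplest element of $\mathbf C_i$. By freeness,
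  $c_{i+1}<\Ex\varphi_i$. So $\varphi_i \pplus \epsilon_i\,\omega^{c_{i+1}}$
  lies in $\mathbf C_i$, and it is a prefix of each element of $\mathbf C_i$
  by Lemma~\ref{lem-basic}(a--c). It must therefore equal $c_i$. Thus
  $c_0 \in (L|R) \cap \Ne(\Sigma)$. As this class is contained in
  $\mathbf C_0$, it has $c_0$ as its $\sqsubseteq$-minimum. This proves the
  first assertion.

  By freeness, $y \mapsto \varphi_0+\epsilon_0\,\omega^y$ is a bijection
  $\Ne(\Sigma\sh{1}) \to \Ne(\Sigma)$. It is an isomorphism for $\sqsubseteq$
  by Lemma~\ref{lem-basic}(a,c), and it preserves or reverses the ordering
  according to the sign $\epsilon_0$. So~\eqref{eq-Xi} follows from the
  uniqueness of $\Xi_\Sigma$.
\end{proof}

\begin{definition}
  Let $a$ be nested with code $\Sigma$, and let $k$ be such that
  $\Sigma\sh{k}$ is free. The \emph{rank} of $a$ is
  $\xi(a) := s_k\, \Xi_{\Sigma\sh{k}}^{-1}(a_k)$.
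\end{definition}

By~\eqref{eq-Xi}, the rank does not depend on $k$, and we have
\begin{equation}\label{eq-xi}
  \xi(a) = \epsilon_0\, \xi(a_1).
\end{equation}
The function $\xi$ is strictly increasing on each class $\Ne(\Sigma)$. If
$\Sigma$ is free, then its restriction to $\Ne(\Sigma)$ is the inverse of
$\Xi_\Sigma$.

\section{Automorphisms of the omega-field}\label{sec-auto}

The proof of Theorem~\ref{th-omega} has two parts. We must first show that
automorphisms respect infinite sums. This is not automatic: a field
automorphism may fix all reals and all $\omega^a$ without doing so
\cite[Section~4]{KKS}. We will detect the support of a number through the
solvability of a system of equations whose solutions are nested. We must then
show that any coherent change of ranks extends to all numbers. Here the main
point is that the comparison of two numbers either ends after finitely many
expansions or reduces to a comparison of ranks.

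\subsection{Defining normal forms}

\begin{lemma}\label{lem-support}
  For $a,e \in \No$, we have $e<\Ex a$ if and only if, for all sufficiently
  large $t \in \No$, the system
  \begin{equation}\label{eq-system}
    u = a-\omega^t+\omega^v, \qquad v = e+\omega^u, \qquad v<t
  \end{equation}
  has a solution $(u,v) \in \No^2$.
\end{lemma}

\begin{proof}
  Set $\eta := -\frac12\omega^t$. Every set of numbers is bounded, so for all
  sufficiently large $t$ we have
  \[ t>\Ex a, \qquad t>e+1, \qquad \eta<\Ex e, \qquad
     \omega^\eta<|x-e| \ \text{ for all } x \in \Ex a \setminus \{e\}. \]
  Fix such a $t$. We claim that~\eqref{eq-system} is solvable if and only if
  $e<\Ex a$.

  Let $(u,v)$ be a solution. The leading term of $u$ is $-\omega^t$, so
  $u<\eta$ and $u \in \Ex v$. Moreover $0<v-e<\omega^\eta$, so
  $v \notin \Ex a$ and $\Ex u = \{t,v\} \cup \Ex a$. Thus $u,v,u,v,\ldots$ is
  a branch. By Lemma~\ref{lem-branch}, $v$ is the smallest exponent of $u$,
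  whence $e<v<\Ex a$.

  Assume conversely that $e<\Ex a$. Consider the code $\Sigma$ of period two
  with $\varphi_0=a-\omega^t$, $\varphi_1=e$, and $\epsilon_0=\epsilon_1=1$.
  Set
  \[ \mathbf U := \{u : u<\eta\}, \qquad
     \mathbf V := \{v : e<v<e+\omega^\eta\}. \]
  Then $\mathbf V<\Ex\varphi_0$ and $\mathbf U<\Ex\varphi_1$. We also have
  $\Phi_0(\No) \subseteq \mathbf U$ and
  $\Phi_1(\mathbf U) \subseteq \mathbf V$. Hence all the classes
  $(\Phi_0\Phi_1)^n(\mathbf U)$ are non-empty, and $\Sigma$ is admissible.
  Furthermore, $\Ad(\Sigma) \subseteq \mathbf U$ and
  $\Ad(\Sigma\sh{1}) \subseteq \mathbf V$, so $\Sigma$ is free. Since
  $\Sigma\sh{2}=\Sigma$, it follows from~\eqref{eq-Xi} that
  $u := \Xi_\Sigma(0)$ and $v := \Xi_{\Sigma\sh{1}}(0)$
  solve~\eqref{eq-system}.
\end{proof}

\begin{proposition}\label{prop-strong}
  The automorphisms of $(\No,+,\cdot,\Omega)$ are exactly the increasing
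  bijections $\No \to \No$ that satisfy~\eqref{eq-strong}.
\end{proposition}

\begin{proof}
  By Lemmas~\ref{lem-support} and~\ref{lem-coeff}, an automorphism $\sigma$
  restricts to an automorphism of $\mathbb R$, which is the identity. By the
  same lemmas, the coefficient of $\omega^{\sigma(e)}$ in $\sigma(a)$ equals
  that of $\omega^e$ in $a$. This is~\eqref{eq-strong}.

  Conversely, an increasing bijection with~\eqref{eq-strong} is additive and
  commutes with $\Omega$. Since exponents are added in products of normal
  forms, it is also multiplicative.
\end{proof}

\subsection{Closed classes}

We say that $\mathbf X \subseteq \No$ is \emph{closed} if, for every number
$a$, we have $a \in \mathbf X$ if and only if $\Ex a \subseteq \mathbf X$.
Such a class is a real vector space that is stable under $\Omega$. A
\emph{morphism} is a strictly increasing map $\sigma$ from a closed class
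into $\No$ that satisfies~\eqref{eq-strong}. It is $\mathbb R$-linear and
commutes with $\Omega$. Its range is closed, and its inverse is again a
morphism.

We say that a code $\Sigma$ is \emph{over} $\mathbf X$ if all $\varphi_i$ lie
in $\mathbf X$. For a morphism $\sigma$ on $\mathbf X$, we then set
$\sigma\Sigma := (\sigma(\varphi_i),\epsilon_i)_{i \in \mathbb N}$.

\begin{lemma}\label{lem-transport}
  Let $\sigma$ be a morphism on $\mathbf X$ and let $\Sigma$ be an admissible
  code over $\mathbf X$. Then $\sigma\Sigma$ is admissible.
\end{lemma}

\begin{proof}
  Starting from $\No=(\varnothing|\varnothing)$ and applying~\eqref{eq-Phi}
  $n$ times, we obtain subsets $L,R$ of $\mathbf X$ with
  $\Ad_n(\Sigma)=(L|R)$ and $\Ad_n(\sigma\Sigma)=(\sigma(L)|\sigma(R))$. We
  have $L<R$, whence $\sigma(L)<\sigma(R)$.
\end{proof}

\begin{lemma}\label{lem-minimal}
  If $\mathbf X \neq \No$ is closed, then there is a nested number $a$ whose
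  code is over $\mathbf X$ and such that $a_i \notin \mathbf X$ for all $i$.
\end{lemma}

\begin{proof}
  Take $a \notin \mathbf X$ of minimal length. Each number outside
  $\mathbf X$ has an exponent outside $\mathbf X$, so $a$ has a branch
  $(a_i)$ that avoids $\mathbf X$. By minimality, all $a_i$ have the same
  length. Corollary~\ref{cor-length} shows that $a$ is nested with this
  branch, and that the exponents of each $\varphi_i$ are shorter than $a$.
  They lie in $\mathbf X$, and so does $\varphi_i$.
\end{proof}

\subsection{Coherent families}

\begin{definition}\label{def-coherent}
  A \emph{coherent family} assigns to each admissible code $\Sigma$ an
  increasing bijection $f_\Sigma : \No \to \No$, in such a way that
  \begin{equation}\label{eq-coherent}
    f_\Sigma(z) = \epsilon_0\, f_{\Sigma\sh{1}}(\epsilon_0 z)
    \qquad (z \in \No).
  \end{equation}
  Formally, it is the single class function $(\Sigma,z) \mapsto f_\Sigma(z)$.
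\end{definition}

Fix a coherent family $f$. An \emph{approximation} is a map $\tau$ from a set
of numbers into $\No$ such that the following conditions hold for each
$a=\sum_{j<\alpha} r_j\,\omega^{x_j}$ in its domain:
\begin{description}
  \item[A1] All $x_j$ lie in the domain of $\tau$, and
    $\sum_{j<\alpha} r_j\,\omega^{\tau(x_j)}$ is the normal form
    of~$\tau(a)$.
  \item[A2] If $a$ is nested, then $\xi(\tau(a)) = f_{\Sigma(a)}(\xi(a))$.
\end{description}
Note that \textbf{A1} forces $\tau(a)$ to be nested whenever $a$ is.

\begin{lemma}\label{lem-compare}
  Let $\tau$ and $\tau'$ be approximations, defined at $a$ and $b$
  respectively. Then $\sign(\tau(a)-\tau'(b)) = \sign(a-b)$.
\end{lemma}

\begin{proof}
  Call $(a,b)$ \emph{bad} if the conclusion fails, and consider a bad pair
  with normal forms $a=\sum r_j\,\omega^{x_j}$ and
  $b=\sum r'_j\,\omega^{y_j}$. Let $j$ be the least index at which one of the
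  two terms is missing, or at which one of the equalities
  \[ r_j=r'_j, \qquad x_j=y_j, \qquad \tau(x_j)=\tau'(y_j) \]
  fails. The terms of index $<j$ cancel both in $a-b$ and in
  $\tau(a)-\tau'(b)$. If a term of index $j$ is missing, or if $r_j r'_j<0$,
  then these two differences have the same sign. This is also the case when
  $(x_j,y_j)$ is not bad, for then they have the same leading coefficient.
  Hence $r_j r'_j>0$ and $(x_j,y_j)$ is bad.

  Repeating this step, we obtain branches of $a$ and $b$ with a common code,
  whose corresponding entries form bad pairs. Their images are branches of
  $\tau(a)$ and $\tau'(b)$, again with a common code. By
  Lemma~\ref{lem-branch}, we thus reach a bad pair $(x,y)$ of nested numbers
  with the same code $\Sigma$, such that $\tau(x)$ and $\tau'(y)$ also share
  their code. Since $\xi$ is strictly increasing on nested numbers with a
  given code, \textbf{A2} yields
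  \[ \sign(x-y) = \sign\bigl(f_\Sigma(\xi(x))-f_\Sigma(\xi(y))\bigr)
     = \sign(\tau(x)-\tau'(y)), \]
  which is absurd.
\end{proof}

By this lemma, the union of a set of approximations is an approximation, and
the union of all approximations is a strictly increasing function. We denote
the latter by $\sigma_f$.

\begin{proposition}\label{prop-exists}
  The function $\sigma_f$ is an automorphism of $(\No,+,\cdot,\Omega)$.
\end{proposition}

\begin{proof}
  Write $\sigma := \sigma_f$, and let $\mathbf X$ and $\mathbf Y$ be its
  domain and range.

  We first show that $\mathbf X$ is closed. By \textbf{A1}, it contains the
  exponents of its elements. Conversely, let $\Ex a \subseteq \mathbf X$ and
  take an approximation $\tau$ that is defined on $\Ex a$. As $\tau$ is
  strictly increasing, we may define $\tau(a)$ by \textbf{A1}. If $a$ is
  nested, then \textbf{A2} for $a$ follows from \textbf{A2} for $a_1$,
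  by~\eqref{eq-xi} and~\eqref{eq-coherent}. So $a \in \mathbf X$. Thus
  $\sigma$ is a morphism and $\mathbf Y$ is closed.

  Assume that $\mathbf X \neq \No$. Take $a$ as in Lemma~\ref{lem-minimal},
  with code $\Sigma$. By Lemmas~\ref{lem-transport} and~\ref{lem-free}, the
  code $(\sigma\Sigma)\sh{k}$ is free for some $k$. For $i \geqslant k$, set
  \[ b_i := \Xi_{(\sigma\Sigma)\sh{i}}
     \bigl(f_{\Sigma\sh{i}}(\xi(a_i))\bigr). \]
  This only depends on the number $a_i$, because
  $\Sigma\sh{i}=\Sigma(a_i)$. From~\eqref{eq-Xi}, \eqref{eq-xi},
  and~\eqref{eq-coherent}, we get
  $b_i = \sigma(\varphi_i) \pplus \epsilon_i\,\omega^{b_{i+1}}$. Take an
  approximation that is defined at all $\varphi_i$, and extend it by
  $a_i \mapsto b_i$ for $i \geqslant k$. The result is again an
  approximation, which contradicts $a_k \notin \mathbf X$.

  Assume now that $\mathbf Y \neq \No$, and let $b$ be given by
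  Lemma~\ref{lem-minimal} for $\mathbf Y$. The code
  $\Sigma := \sigma^{-1}\Sigma(b)$ is admissible by
  Lemma~\ref{lem-transport}, so $\Sigma\sh{k}$ is free for some $k$. Set
  \[ a := \Xi_{\Sigma\sh{k}}\bigl(f_{\Sigma\sh{k}}^{-1}(\xi(b_k))\bigr). \]
  Then $\sigma(a)$ is nested, with the same code and the same rank as $b_k$.
  Hence $b_k=\sigma(a) \in \mathbf Y$, a contradiction. We conclude by
  Proposition~\ref{prop-strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-omega}]
  Let $\sigma$ be an automorphism. It satisfies~\eqref{eq-strong} by
  Proposition~\ref{prop-strong}. So it maps each class $\Ne(\Sigma)$
  increasingly onto $\Ne(\sigma\Sigma)$, and $\sigma(a)_i=\sigma(a_i)$ for
  nested numbers $a$. Given an admissible code $\Sigma$,
  Lemmas~\ref{lem-transport} and~\ref{lem-free} provide a $k$ such that
  $\Sigma\sh{k}$ and $(\sigma\Sigma)\sh{k}$ are both free. Then
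  \[ f_\Sigma(z) := s_k\,
     \xi\bigl(\sigma(\Xi_{\Sigma\sh{k}}(s_k z))\bigr) \]
  defines an increasing bijection of $\No$. By~\eqref{eq-Xi}
  and~\eqref{eq-xi}, it does not depend on $k$, and the family $(f_\Sigma)$
  satisfies~\eqref{eq-coherent} and~\eqref{eq-rank}. This family is unique,
  since~\eqref{eq-rank} determines $f_\Sigma$ for free codes,
  and~\eqref{eq-coherent} then determines it for all admissible codes.

  Conversely, let $f$ be a coherent family. By
  Proposition~\ref{prop-exists} and \textbf{A2}, the map $\sigma_f$ is an
  automorphism that satisfies~\eqref{eq-rank}. If $\sigma$ is any such
  automorphism, then its restriction to each set $\No(\lambda)$ is an
  approximation, by~\eqref{eq-strong} and Lemma~\ref{lem-basic}(d). Hence
  $\sigma=\sigma_f$.
\end{proof}

\begin{example}
  The constant code $\Sigma^0$ with entries $(0,1)$ is free.
  By~\eqref{eq-Xi}, the numbers $\varepsilon_z := \Xi_{\Sigma^0}(z)$ are
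  exactly the fixed points of $\Omega$. Let $g$ be any increasing bijection
  of $\No$. Set $f_\Sigma(z) := s_k\, g(s_k z)$ if $\Sigma\sh{k}=\Sigma^0$
  for some $k$, and $f_\Sigma(z) := z$ otherwise. This family is coherent, so
  $\varepsilon_z \mapsto \varepsilon_{g(z)}$ extends to an automorphism of
  $(\No,+,\cdot,\Omega)$. By Theorem~\ref{th-rigid}, no such extension
  commutes with $\exp$ unless $g$ is the identity.
\end{example}

\end{document}
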